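\documentclass{scrarticle}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{bbm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Definition*}{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
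\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\uM}{\underline{M}}
\newcommand{\uN}{\underline{N}}
\newcommand{\uR}{\underline{R}}
\newcommand{\uS}{\underline{S}}
\newcommand{\KI}{K_{\infty}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\semi}{\mathrm{ss}}
\newcommand{\Extm}{\operatorname{Ext}^{1,\mathrm{reg}}_{\cO_F,\infty}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Frob}{Frob}

\numberwithin{equation}{section}

\title{Regulators of Anderson Motives in Positive Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gazda proved that a rigid analytically trivial Anderson $A$-motive with negative weights has a finite class module and a bijective linearized regulator. Among the Carlitz twists $\uM(n)$ of a given motive, this covers the large positive $n$. We treat the negative twists, over any coefficient ring. If $\uM$ is semisimple or tamely ramified at infinity, the linearized regulator of $\uM(n)$ is bijective for all $n\in\bZ$, with $O((\log x)^c)$ exceptions in $[-x,x]$. We also compute the rank of the class module. Examples show that the hypothesis cannot be dropped and that exceptional sets of this size occur. Finally, for every rigid analytically trivial motive, we determine the order of the trivial zeros of its $L$-series outside such a set. This proves a weak form of a conjecture of Goss.
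\end{abstract}

{\footnotesize
\tableofcontents
}

\section{Introduction}
Since the work of Lafforgue \cite{lafforgue} and Taelman \cite{taelman}, class formulas for Anderson modules have been proved in growing generality, most recently by Caruso--Gazda--Lucas \cite{CGL}. Gazda \cite{gazda-int,gazda} recast their ingredients in terms of extensions of $A$-motives (see \cite{gazda-BW} for the comparison) and proved an analogue of Beilinson's conjecture on regulators. His theorem concerns motives of negative weights.

Over $\bQ$, the expected picture for the Tate twists $M(n)$ of a motive has three parts.
\begin{enumerate}[label=(\Roman*)]
\item\label{I} For $n\gg0$, the regulator of $M(n)$ becomes an isomorphism over $\mathbb{R}$.
\item\label{II} The same holds for $n\ll0$, where the integral motivic cohomology vanishes.
\item\label{III} For $n\ll0$, the order of $L(M(n),s)$ at $s=0$ is dictated by the archimedean factor.
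\end{enumerate}
There, \ref{II} comes from the weight filtration and \ref{III} from the functional equation. Neither tool is available for $A$-motives: extensions need not be mixed, and Goss $L$-series satisfy no such functional equation. In fact, both statements can fail for infinitely many $n$. The aim of this text is to prove them outside a very small set of integers.

\subsection*{Twists of Anderson $A$-motives}
We use the notation of \cite{gazda}. Thus $C$ is a geometrically irreducible smooth projective curve over a field $\bF$ with $q$ elements and characteristic $p$, the ring $A$ consists of the functions regular outside a closed point $\infty$, and $F$ is a finite extension of $K=\operatorname{Frac}A$. Unlabeled tensor products are over $\bF$, and $\fj\subset A\otimes F$ is the diagonal ideal. As in \cite[Reduction 3.4]{gazda}, a motive over $F$ is regarded as a motive over the perfection $K^\natural$ of $K$ in $F$, by restriction of scalars. Rigid analytic triviality, Betti realizations and subquotients always refer to this restriction.

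Let $\uM$ be a rigid analytically trivial $A$-motive over $F$. Its Betti realization $\uM_B$ carries an action of the Galois group $G_\infty$ at infinity, whose inertia subgroup we denote by $I_\infty$. We put
\[
b(\uM):=\rk_A\uM_B^{G_\infty}
\]
and write $\uM^{\semi}$ for the direct sum of the Jordan--H\"older factors of $\uM$ up to isogeny. We call $\uM$ \emph{semisimple} if it is isogenous to $\uM^{\semi}$, and \emph{tame at $\infty$} if $I_\infty$ acts on $\uM_B$ through a group of order prime to $p$.

Gazda attaches to $\uM$ two finitely generated $A$-modules, the motivic cohomology $\Extm(\one,\uM)$ and the class module $\Cl(\uM)$, together with a regulator
\[
\Reg(\uM)_{\KI}:\Extm(\one,\uM)\otimes_A\KI\longrightarrow \operatorname{Ext}^{1,\mathrm{ha}}_{\infty}(\one^+,\mathcal{H}^+(\uM))
\]
with values in extensions of Hodge-Pink structures. If all the weights of $\uM$ are negative, then $\Cl(\uM)$ is finite and $\Reg(\uM)_{\KI}$ is bijective \cite[Theorems A and B]{gazda}.

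Fix a rigid analytically trivial motive $\uR$ of rank one over $F$ with $\tau_R(\tau^*R)=\fj^aR$ for some $a\geq1$, and set
\[
\uM(n):=\uM\otimes\uR^{\otimes(-n)}\qquad(n\in\bZ).
\]
For $A=\bF[t]$ and $\uR$ the Carlitz motive, these are the Carlitz twists. Gazda's theorems apply to $\uM(n)$ exactly when $n$ is large enough.

\begin{Definition*}[Sparse sets]
A set $\cE\subset\bZ$ is \emph{sparse} if there are integers $m,c\geq1$ such that, for every $n\in\cE$, the integer $mn$ is a sum of at most $c$ terms of the form $\pm p^k$, $k\geq0$.
\end{Definition*}

Such sums occupy at most $(2k+1)^c$ classes modulo $p^k$. Hence a sparse set has $O((\log x)^c)$ elements in any interval of length $x\geq 2$. Finite sets are sparse, and sparseness is preserved by finite unions and by maps $n\mapsto rn+s$ with $r,s\in\bZ$.

\begin{TheoremA}
There is a sparse set $\cE\subset\bZ$ such that, for every integer $n\notin\cE$, the map $\Reg(\uM(n))_{\KI}$ is surjective and its kernel has dimension at most $b(\uM(n)^{\semi})-b(\uM(n))$. If moreover $\uM(n)$ is semisimple or tame at $\infty$, then $\Reg(\uM(n))_{\KI}$ is an isomorphism.
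\end{TheoremA}

\begin{TheoremB}
For every negative integer $n$ outside a sparse set,
\[
\max_{\uN}\,b(\uN)\ \leq\ \rk_A\Cl(\uM(n))\ \leq\ b(\uM(n)^{\semi}),
\]
where $\uN$ runs over the subquotients of $\uM(n)$. In particular, $\Cl(\uM(n))$ is finite if and only if $b(\uM(n)^{\semi})=0$. If moreover $\uM(n)$ is semisimple or tame at $\infty$, then $\rk_A\Cl(\uM(n))=b(\uM(n))$.
\end{TheoremB}

Some comments are in order.
\begin{enumerate}[label=$-$]
\item For $n\gg0$, Theorem A is Gazda's theorem. For $n\ll0$ the target of the regulator is zero, and what we prove in the semisimple or tame case is that $\Extm(\one,\uM(n))$ is finite.
\item The closest earlier result is due to Gazda--Maurischat \cite{GM}, who computed these ranks for all twists of the neutral motive over $\bF(\theta)$.
\item The exceptional set cannot be taken finite. For each $s\geq 1$ and $q\geq s+3$, Example \ref{ex:digits} gives a motive of rank one with $\gg(\log x)^s$ exceptional twists in $[-x,0]$.
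\item The hypothesis ``semisimple or tame'' cannot be dropped. In Example \ref{ex:wild}, the regulator fails to be injective along a whole arithmetic progression.
\end{enumerate}

\subsection*{Trivial zeros}
Theorems A and B will follow from an analogue of \ref{III}. For $\uM$ effective with maximal integral model $M_{\cO_F}$, put
\[
L(\uM,T):=\prod_{\mathfrak{p}\subset\cO_F}\det\nolimits_A\big(1-T\tau_M\mid M_{\cO_F}/\mathfrak{p}M_{\cO_F}\big)^{-1},
\]
as in \cite{CG}. This is a polynomial in $T$. The factor at infinity is
\[
E_\infty(\uM,T):=\det\nolimits_A\big(1-T^{\deg\infty}\Frob_\infty^{-1}\mid \uM_B^{I_\infty}\big).
\]

\begin{TheoremC}
For every negative integer $n$ outside a sparse set,
\[
\ord_{T=1}L(\uM(n),T)=\ord_{T=1}E_\infty(\uM(n)^{\semi},T).
\]
\end{TheoremC}

To illustrate this, suppose that $\deg\infty=1$. Fix a sign function and a homomorphism $\fa\mapsto[\fa]$ from the fractional ideals of $A$ to $\overline{K}^{\times}$ such that $[\alpha A]=\alpha$ for positive $\alpha$. The Goss zeta function at $-n$ is the polynomial $\zeta_A(-n,T)=\sum_{\fa\subset A}[\fa]^nT^{\deg\fa}$.

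\begin{Corollary}\label{cor:zeta}
For all $n\geq1$ outside a sparse set, $\zeta_A(-n,T)$ has a simple zero at $T=1$ if $q-1$ divides $n$, and does not vanish there otherwise.
\end{Corollary}

When $C$ is ordinary, Kramer-Miller and Upton \cite{KMU} proved this for all $n$. For other curves, Thakur \cite{thakur95} discovered zeros of higher order, and Goss \cite{goss07} conjectured that the exceptional $n$ have bounded sum of digits in base $p$. Our result gives a bound of the predicted shape on the number of exceptions, for every curve. It falls short of the conjecture itself, because we do not remove the multiplier $m$ and the signs from the definition of sparseness. For general motives some signs are unavoidable (Example \ref{ex:digits}).

\subsection*{Methods}
The proof has three steps. First, we twist a simple motive by a function $P$ with poles at an auxiliary place $v$, and show that its cohomology vanishes for general $P$ (Proposition \ref{prop:generic}). This is a first-order deformation argument in the spirit of Green--Lazarsfeld \cite{GL}.

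Second, we write the $L$-values of the twists as the moments of a $v$-adic measure, following the zeta measures of Goss and Thakur \cite{goss,thakur90}. The first step shows that this measure is not zero. As in \cite{lafforgue}, Anderson's trace formula is what links $L$-values to extension modules.

Third, we prove that the moments of any nonzero measure on the principal units of a local field of characteristic $p$ vanish only on a sparse set (Theorem \ref{thm:moments}). These moment functions were studied by Sinnott \cite{sinnott}. For finitely supported measures, the statement is contained in Derksen's Skolem--Mahler--Lech theorem \cite{derksen}.

\section{Motivic cohomology in positive weight}\label{sec:cohomology}
In this section and the next, $F$ is purely inseparable over $K$, and we identify the places of $F$ and $K$. Let $X$ be the smooth projective curve with function field $F$. Put $X_K:=\Spec K\times X$ and let $\cF$ be its function field. The endomorphism $\tau$ of $X_K$ is the identity on $K$ and the $q$-Frobenius on $X$.

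For a closed point $x$ of $X$, the ring $K\otimes\bF_x$ is a field, so $x$ defines a closed point of $X_K$. We call such points \emph{constant}. The completion of $\cF$ at $x$ is $\cF_x=(K\otimes\bF_x)(\!(z_x)\!)$, where $z_x\in F$ is a uniformizer.

\subsection{$\tau$-modules}
\begin{Definition}
A \emph{$\tau$-space} is a finite-dimensional $\cF$-vector space $V$ with a semilinear endomorphism $\tau$ whose image spans $V$. A \emph{$\tau$-bundle} on an open $Y\subset X$ is a vector bundle $\cV$ on $Y_K$ with a morphism $\tau^*\cV\to\cV$ that makes its generic fibre a $\tau$-space. A \emph{$\tau$-module} is a $\tau$-bundle on $\Spec\cO_F$, identified with its module of sections.

A $\tau$-module is \emph{strictly effective} if $\tau\cV\subset\fj\cV$. A motive $\uM$ is \emph{strictly effective} if $\tau_M(\tau^*M)\subset\fj M$.
\end{Definition}

A motive $\uM$ gives a $\tau$-space $M\otimes_{A\otimes F}\cF$, whose stable subspaces correspond to the saturated submotives of $\uM$. The module $M_{\cO_F}$ is projective over $A\otimes\cO_F$ \cite[Theorem 4.32]{gazda-int}. If $\uM$ is strictly effective, then $\tau M_{\cO_F}\subset M_{\cO_F}[\fj^{-1}]\cap\fj M=\fj M_{\cO_F}$, so $K\otimes_AM_{\cO_F}$ is a strictly effective $\tau$-module. A strictly effective $\tau$-module $\cV$ has no nonzero fixed vector, since such a vector would lie in $\fj\,\tau(\fj)\cdots\tau^k(\fj)\cV$ for all $k$.

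\begin{Lemma}\label{lem:lattice}
Let $V$ be a $\tau$-space and $x$ a constant point. Then $V_x:=V\otimes_{\cF}\cF_x$ has a largest $\tau$-stable lattice $\Lambda_x$. Any lattice generated by its image under $\tau$ equals $\Lambda_x$. If $P$ is a unit at $x$ and $\xi\in V_x$ satisfies $\xi-P\tau\xi\in\Lambda_x$, then $\xi\in\Lambda_x$.
\end{Lemma}
\begin{proof}
Fix a lattice $\Lambda$, with order function $\ord$. The matrix of $\tau$ is invertible, so there is an integer $c\geq0$ with $|\ord(\tau\xi)-q\ord(\xi)|\leq c$ for all $\xi\neq0$. Hence $z_x^c\Lambda$ is stable, and a vector outside $z_x^{-c}\Lambda$ has an unbounded orbit. The sum of all stable lattices is therefore a lattice. If $\tau\Lambda$ generates $\Lambda$, we may take $c=0$. In the last assertion, $\xi$ and $\Lambda_x$ generate a stable lattice.
\end{proof}

Let $\cV$ be a $\tau$-bundle on $X\setminus\{x\}$. Extend it to $X$ by means of $\Lambda_x$, and put
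\[
\cQ_x(\cV):=V_x/H^0((X\setminus\{x\})_K,\cV).
\]
For $N$ large, $H^0(X_K,\cV(-Nx))=0$ and there is an exact sequence
\begin{equation}\label{eq:Q}
0\longrightarrow z_x^N\Lambda_x\longrightarrow\cQ_x(\cV)\longrightarrow H^1(X_K,\cV(-Nx))\longrightarrow0.
\end{equation}
On the first term, $1-\tau$ has inverse $\sum_k\tau^k$. So the kernel and cokernel of $1-\tau$ on $\cQ_x(\cV)$ can be computed on the last term, and they have the same finite dimension over $K$. For a $\tau$-module $\cV$ and $x=\infty$, we denote this dimension by $h(\cV)$.

The functor $\cQ_\infty$ is exact. By the snake lemma, an exact sequence $0\to\cV'\to\cV\to\cV''\to0$ of $\tau$-modules gives
\begin{equation}\label{eq:devissage}
\max\big(h(\cV'),h(\cV'')\big)\leq h(\cV)\leq h(\cV')+h(\cV'').
\end{equation}

\begin{Proposition}\label{prop:ranks}
Let $\uM$ be strictly effective and rigid analytically trivial, and let $\cV=K\otimes_AM_{\cO_F}$. Then the target of $\Reg(\uM)$ is zero, and
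\[
\rk_A\Cl(\uM)=h(\cV),\qquad \rk_A\Extm(\one,\uM)=h(\cV)-b(\uM).
\]
\end{Proposition}
\begin{proof}
Since $\uM$ is effective, its tautological lattice is contained in its Hodge-Pink lattice \cite[Lemma 3.35]{gazda}. The target then vanishes by \cite[Proposition 2.18 and Lemma 3.36]{gazda}.

For effective $\uM$, the complex $G_{\uM}$ of \cite[Definition 4.4]{gazda} is given by $1-\tau$ acting on
\[
\big(M\otimes_{A\otimes F}F_\infty\langle A\rangle\big)/M_{\cO_F},\qquad\text{where } F_\infty\langle A\rangle=(A\otimes\bF_\infty)(\!(z_\infty)\!).
\]
There is no nonzero morphism $\one\to\uM$. Hence \cite[Proposition 4.5]{gazda} gives $H^1(G_{\uM})\cong\Cl(\uM)$ and an exact sequence
\[
0\longrightarrow\uM_B^{G_\infty}\longrightarrow H^0(G_{\uM})\longrightarrow\Extm(\one,\uM)\longrightarrow0.
\]
By \cite[Proposition 5.2]{gazda}, $M_{\cO_F}$ extends to a $\tau$-stable vector bundle $\cM$ on $\Spec A\times X$. The argument used for \eqref{eq:Q} shows that, for $N$ large, $G_{\uM}$ is quasi-isomorphic to $1-\tau$ acting on $H^1(\Spec A\times X,\cM(-N\infty))$. After tensoring with $K$, the kernel and cokernel of this map have dimension $h(\cV)$, by the same argument over $K$.
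\end{proof}

\subsection{Euler factors}
Let $\cV$ be a $\tau$-bundle on $Y$, and let $x\in Y$ be a closed point of degree $d$. Its Euler factor is defined on the fibre $\cV|_x$ by
\begin{equation}\label{eq:euler}
E_x(\cV,T):=\det\nolimits_K(1-T\tau\mid\cV|_x)=\det\nolimits_{K\otimes\bF_x}(1-T^d\tau^d\mid\cV|_x);
\end{equation}
for the second equality see \cite[Lemma 8.1.4]{BP}. We put $L(\cV,T):=\prod_{x\in Y}E_x(\cV,T)^{-1}$. This is multiplicative in exact sequences. We use the following form of the trace formula.

\begin{Theorem}[{Anderson \cite{anderson}, B\"ockle--Pink \cite[Chapter 8]{BP}}]\label{thm:trace}
For a $\tau$-bundle $\cV$ on $X$,
\[
\prod_{x\in X}E_x(\cV,T)^{-1}=\frac{\det_K(1-T\tau\mid H^1(X_K,\cV))}{\det_K(1-T\tau\mid H^0(X_K,\cV))}.
\]
\end{Theorem}

\begin{Lemma}\label{lem:betti}
Let $V$ be the $\tau$-space of a rigid analytically trivial motive $\uM$. Then
\[
V_\infty^{\tau=1}=K\otimes_A\uM_B^{G_\infty}\qquad\text{and}\qquad\det\nolimits_K(1-T\tau\mid\Lambda_\infty/z_\infty\Lambda_\infty)=E_\infty(\uM,T).
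\]
\end{Lemma}
\begin{proof}
By \cite[Propositions 3.14 and 3.15]{gazda}, $\uM$ is trivialized over a finite Galois extension $\bF'(\!(z')\!)$ of $F_\infty$, say with group $G$. Put $\cO'=(K\otimes\bF')[\![z']\!]$. Then $V_\infty=(\uM_B\otimes_A\cO'[1/z'])^G$, with $\tau$ acting on the second factor. The fixed field of $\tau$ in $\cO'[1/z']$ is $K$, which gives the first formula.

The vectors with bounded orbit form the lattice
\[
\Lambda_\infty=(\uM_B\otimes_A\cO')^G=\big(\uM_B^{I_\infty}\otimes_A(K\otimes\bF')\big)^G\oplus(\uM_B\otimes_Az'\cO')^G .
\]
The second summand contains $z_\infty\Lambda_\infty$, and $\tau$ is topologically nilpotent on it. The first summand is a $K\otimes\bF_\infty$-form of $\uM_B^{I_\infty}\otimes_A(K\otimes\bF')$, on which $\tau^{\deg\infty}$ acts as $\Frob_\infty^{-1}\otimes1$. Now apply \eqref{eq:euler}.
\end{proof}

\begin{Proposition}\label{prop:criterion}
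Let $\cV$ be a strictly effective $\tau$-module whose generic fibre is the $\tau$-space of a rigid analytically trivial motive $\uM$. Then $h(\cV)\geq b(\uM)$. Equality holds if $L(\cV,T)$ and $E_\infty(\uM,T)$ have the same order at $T=1$.
\end{Proposition}
\begin{proof}
Extend $\cV$ to $X$ by means of $\Lambda_\infty$, and consider the exact sequence
\[
0\longrightarrow H^0(X_K,\cV)\longrightarrow\Lambda_\infty\longrightarrow\cQ_\infty(\cV)\longrightarrow H^1(X_K,\cV)\longrightarrow0.
\]
On the first term $1-\tau$ is injective, hence bijective. Its kernel on $\Lambda_\infty$ has dimension $b(\uM)$ by Lemmas \ref{lem:lattice} and \ref{lem:betti}. So $h(\cV)\geq b(\uM)$, with equality if $1-\tau$ is injective on the last term. By Theorem \ref{thm:trace} and Lemma \ref{lem:betti}, this is the case when $L(\cV,T)/E_\infty(\uM,T)$ does not vanish at $T=1$.
\end{proof}

\section{Generic vanishing}
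Let $V$ be a simple $\tau$-space. Let $\cV$ be a $\tau$-bundle on $X$ with generic fibre $V$, whose completed stalk at every constant point $x$ is $\Lambda_x$. Fix a closed point $v\neq\infty$ of $X$. Put $Y=X\setminus\{v\}$, and let $J\subset\cO(Y)$ be the ideal of functions vanishing at $\infty$. For $P\in1+K\otimes J$, the operator $P\tau$ is another structure of $\tau$-bundle on $\cV|_Y$.

\begin{Proposition}\label{prop:generic}
There exists $P\in1+K\otimes J$ such that $u_P:=1-P\tau$ is bijective on $\cQ_v(\cV)$.
\end{Proposition}
\begin{proof}
Let $P$ range over a finite-dimensional affine subspace of $1+K\otimes J$. Its pole at $v$ is then bounded, so a single $N$ makes every $P\tau$ topologically nilpotent on $z_v^N\Lambda_v$. By \eqref{eq:Q}, the kernel and cokernel of $u_P$ are those of an endomorphism of the fixed space $H^1(X_K,\cV(-Nv))$, and this endomorphism depends affinely on $P$.

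Choose $P$ with $\dim\ker u_P$ minimal among all elements of $1+K\otimes J$. Write $P=1+\sum_{i=1}^la_i\otimes\chi_i$ with $a_i\in K$ and $\chi_i\in J$. For fixed $\chi_i$, the minimum is attained on a nonempty Zariski open subset of $K^l$. Avoiding finitely many hyperplanes, we may assume that $1,a_1,\ldots,a_l$ are linearly independent over $\bF$. Then $P$ is a unit at every constant point of $Y_K$.

Suppose that $u_P$ is not bijective. Let $\xi\in V_v$ represent a nonzero element of its kernel, so that
\begin{equation}\label{eq:xi}
\xi-P\tau\xi\in H^0(Y_K,\cV)\subset V.
\end{equation}
The cokernel is nonzero too. By Serre duality, there is a nonzero $\omega\in V^\vee\otimes_{\cF}\Omega^1_{\cF/K}$ such that $\eta\mapsto\res_v\langle\omega,\eta\rangle$ is a linear form on $\cQ_v(\cV)$ that kills the image of $u_P$.

\smallskip\noindent\emph{The differential $\langle\omega,\xi\rangle$ is rational.}
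Let $\chi\in K\otimes J$. The pencil $u_{P+\epsilon\chi}=u_P-\epsilon\chi\tau$, with $\epsilon\in K$, has maximal rank at $\epsilon=0$. It follows that $\chi\tau$ maps $\ker u_P$ into $\operatorname{im}u_P$. Otherwise, in bases adapted to $u_P$ on the finite-dimensional quotient, some minor of size $\rk u_P+1$ would have a nonzero linear term in $\epsilon$. Hence
\[
\res_v\big(\chi\,\langle\omega,\tau\xi\rangle\big)=0\qquad\text{for all }\chi\in K\otimes J.
\]
Thus, for $N$ large, the local differential $\langle\omega,\tau\xi\rangle$ defines a linear form on $H^1(X_K,\cO(-\infty-Nv))$. By Serre duality it is the expansion at $v$ of an element of $\Omega^1_{\cF/K}$. By \eqref{eq:xi}, so is $\langle\omega,\xi\rangle$.

\smallskip\noindent\emph{The vector $\xi$ is rational.}
Consider the image of $\xi$ in $V\otimes_{\cF}(\cF_v/\cF)$, and let $W\subset V$ be the smallest subspace such that this image lies in $W\otimes_{\cF}(\cF_v/\cF)$. The previous step says that $\omega$ vanishes on $W$, so $W\neq V$. Let $W'$ be the span of $\tau W$. From $\xi\in V+W_v$ and \eqref{eq:xi} we get $\xi\in V+W'_v$, whence $W\subset W'$. The dimensions agree, so $W$ is stable under $\tau$. As $V$ is simple, $W=0$. This means that $\xi\in V$.

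\smallskip\noindent\emph{The vector $\xi$ has no pole on $Y_K$.}
By \eqref{eq:xi} and Lemma \ref{lem:lattice}, it has none at the constant points. Suppose that it has a pole at $y\in Y(\overline K)$. Then so does $\tau\xi$, and therefore $\xi$ has a pole at the image of $y$ under Frobenius. The poles thus form a finite Frobenius-stable subset of $Y(\overline K)$. Such a subset lies in $Y(\overline{\bF})$, so it is empty.

We have shown that $\xi\in H^0(Y_K,\cV)$, contrary to its choice.
\end{proof}

\section{Moments of measures}
Let $k=\kappa(\!(\pi)\!)$, where $\kappa$ is a field with $p^f$ elements, and let $U=1+\pi\kappa[\![\pi]\!]$. A \emph{measure} on $U$ is a continuous linear form on the Banach space $\mathcal{C}(U,k)$ of continuous functions. For $y\in\bZ_p$, we write $x^y$ for the function $x\mapsto x^y$ on $U$.

\begin{Theorem}\label{thm:moments}
If $\mu$ is a nonzero measure on $U$, then the set $\{n\in\bZ\mid\mu(x^n)=0\}$ is sparse.
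\end{Theorem}

The theorem will follow from a statement about sequences.

\begin{Lemma}\label{lem:sequences}
Let $\mu\neq0$, and let $(n_i)$ be a sequence in $\bZ_p$ with $\mu(x^{n_i})=0$ for all $i$. Then there are $u_0,\ldots,u_d\in\bZ_p$ such that, for infinitely many $i$, we have $n_i=\sum_{j=0}^du_jp^{k_{j,i}}$ with integers $k_{j,i}\geq0$.
\end{Lemma}
\begin{proof}
We may assume that $\|\mu\|\leq1$.

\smallskip\noindent\emph{Step 1: extraction.}
Passing to a subsequence, let $n_i\to u_0$, and put $k_{0,i}=0$. Suppose that $u_j$ and $k_{j,i}$ have been constructed for $j\leq d$, in such a way that
\[
r_{d,i}:=n_i-\sum_{j=0}^du_jp^{k_{j,i}}\qquad\text{satisfies}\qquad\ord_p(r_{d,i})-k_{d,i}\longrightarrow\infty .
\]
If $r_{d,i}=0$ for infinitely many $i$, we are done. Otherwise put $k_{d+1,i}=\ord_p(r_{d,i})$. Pass to a subsequence along which $k_{d+1,i}$ has a constant residue $\rho_{d+1}$ modulo $f$, and $p^{-k_{d+1,i}}r_{d,i}$ converges to some $u_{d+1}\in\bZ_p^\times$. We assume that this process never stops, and show that $\mu=0$.

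\smallskip\noindent\emph{Step 2: separation of scales.}
Write $x\in U$ as $1+\sum_{a\geq1}x_a\pi^a$ with $x_a\in\kappa$. For $j\geq1$, define locally constant functions $\gamma_{j,a}:U\to\kappa$ by
\[
\Big(1+\sum_{a\geq1}x_a^{p^{\rho_j}}s^a\Big)^{u_j}=\sum_{a\geq0}\gamma_{j,a}(x)\,s^a .
\]
At $s=\pi^{p^{k_{j,i}}}$, this series takes the value $x^{u_jp^{k_{j,i}}}$. Fix $d\geq1$, work with the subsequence of stage $d$, and put
\[
g(s_1,\ldots,s_d):=\sum_{a_1,\ldots,a_d\geq0}\mu\big(x^{u_0}\gamma_{1,a_1}\cdots\gamma_{d,a_d}\big)\,s_1^{a_1}\cdots s_d^{a_d}\ \in\ \kappa[\![\pi]\!][\![s_1,\ldots,s_d]\!].
\]
Let $g_i$ be its value at $s_j=\pi^{p^{k_{j,i}}}$, so that $g_i=\mu(x^{n_i-r_{d,i}})$. For $r\in\bZ_p$ and $x\in U$ we have $\ord_\pi(x^r-1)\geq p^{\ord_p(r)}$. Since $\mu(x^{n_i})=0$, this gives
\begin{equation}\label{eq:small}
p^{-k_{d,i}}\ord_\pi(g_i)\longrightarrow\infty .
\end{equation}

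Suppose that $g\neq0$. Let $c\,s_1^{a_1}\cdots s_d^{a_d}$ be its first nonzero term for the lexicographic order that compares the exponents of $s_d$ first. Its contribution to $g_i$ has valuation $\ord_\pi(c)+\sum_la_lp^{k_{l,i}}$. Take any other nonzero term, and let $j$ be the largest index at which its exponent differs from $a_j$. Its contribution has valuation at least $p^{k_{j,i}}+\sum_{l\geq j}a_lp^{k_{l,i}}$. All the gaps $k_{j,i}-k_{j-1,i}$ tend to infinity, so for large $i$ the first term strictly dominates all the others. Then $\ord_\pi(g_i)\leq(a_d+1)p^{k_{d,i}}$, contradicting \eqref{eq:small}. Hence
\begin{equation}\label{eq:products}
\mu\big(x^{u_0}\gamma_{1,a_1}\cdots\gamma_{d,a_d}\big)=0\qquad\text{for all }d\geq1\text{ and }a_1,\ldots,a_d\geq0.
\end{equation}

\smallskip\noindent\emph{Step 3: density.}
Some residue $\rho$ equals $\rho_j$ for infinitely many $j$. Put $y_a=x_a^{p^\rho}$. For such $j$ and $a\geq1$, the function $\gamma_{j,a}$ is the sum of $u_jy_a$ and a polynomial in $y_1,\ldots,y_{a-1}$. Also $\gamma_{j,0}=1$ for all $j$.

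The monomials $y_1^{e_1}\cdots y_l^{e_l}$ with $0\leq e_a<p^f$ form a basis of the functions of $x_1,\ldots,x_l$. Given one of them, choose distinct indices $j$ with $\rho_j=\rho$, set $a_j=a$ for $e_a$ of them, and set $a_j=0$ for all remaining $j$. Then $\prod_j\gamma_{j,a_j}$ is a nonzero multiple of the given monomial, plus monomials that are smaller for the lexicographic order comparing the exponents of $y_l$ first. The relations $y_a^{p^f}=y_a$ only make monomials smaller. By induction on this order, the products $\prod_j\gamma_{j,a_j}$ span all locally constant functions. These are dense in $\mathcal{C}(U,k)$, so \eqref{eq:products} gives $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
Let $w(n)$ be the least number of terms $\pm p^e$ with sum $n$. If the set is not sparse, it contains for each $i$ an element $n_i$ with $w(i!\,n_i)>i\cdot i!$. Since $w$ is subadditive, $w(mn_i)>i$ whenever $1\leq m\leq i$.

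Apply Lemma \ref{lem:sequences} to $(n_i)$, and let $\operatorname{pr}:\bQ_p\to\bQ$ be a $\bQ$-linear projection. For infinitely many $i$, we get $n_i=\sum_j\operatorname{pr}(u_j)p^{k_{j,i}}$. If $m$ is a common denominator of the $\operatorname{pr}(u_j)$, then $w(mn_i)\leq m\sum_j|\operatorname{pr}(u_j)|$ for these $i$. This is a contradiction.
\end{proof}

\section{Proof of the main theorems}

\subsection{The twisting motive}\label{subsec:reduction}
We return to an arbitrary finite extension $F$. We may treat each residue class of $n$ modulo a fixed integer separately, replacing $\uM$ by one of finitely many twists. So we are free to replace $\uR$ by any positive tensor power.

\begin{Lemma}
Some positive tensor power of $\uR$ comes from a rigid analytically trivial motive of rank one over $K^\natural$.
\end{Lemma}
\begin{proof}
Let $e=[F:K^\natural]$ and $\uR_0=\det\Res_{F/K^\natural}\uR$. The cokernel of $\tau_{R_0}$ has length $ae$. Hence $\uR_1:=\uR^{\otimes e}\otimes(\uR_0)_F^{\otimes(-1)}$ satisfies $\tau^*R_1\cong R_1$, and it suffices to show that $\uR_1$ has finite order.

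Extend $R_1$ to a line bundle $\cL$ on $C\times\Spec F$. Then $\tau^*\cL\cong\cL(D)$ for a divisor $D$ of degree zero supported above $\infty$. As $\tau$ permutes the points above $\infty$ cyclically, we can modify $\cL$ there so that $D=0$. The class of $\cL$ is now a Frobenius-fixed point of the Picard scheme, so $\cL$ comes from $C$. Thus $\uR_1\cong(\fa\otimes F,c\tau)$ for an ideal $\fa\subset A$ and some $c\in F^\times$. Its order divides $(q-1)\,\#\Pic A$.
\end{proof}

By the projection formula, we may now assume that $F=K^\natural$. We make three further normalizations, each obtained by passing to a $(q-1)$th power.
\begin{enumerate}[label=$(\alph*)$]
\item \emph{We have $\tau_R(\tau^*R_{\cO_F})=\fj^aR_{\cO_F}$.} In general the image is $\fj^a\mathfrak{d}R_{\cO_F}$ for an ideal $\mathfrak{d}\subset\cO_F$, and the model $\mathfrak{d}^{-1}R_{\cO_F}^{\otimes(q-1)}$ has the required form. Tensoring with such a model is an inclusion-preserving bijection on integral models. Hence the maximal model of $\uM(-n)$ is $M_{\cO_F}\otimes_{A\otimes\cO_F} R_{\cO_F}^{\otimes n}$.
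\item \emph{The group $G_\infty$ acts trivially on $\uR_B$.} In general it acts through $A^\times=\bF^\times$.
\end{enumerate}
By $(b)$ and Lemma \ref{lem:betti}, the $\tau$-space of $\uR$ has a fixed basis vector at $\infty$. Use it to extend $K\otimes_AR_{\cO_F}$ to a $\tau$-bundle $\cR$ on $X$. For a $\tau$-bundle $\cV$ and $n\geq0$, we write $\cV\{n\}:=\cV\otimes_{\cO}\cR^{\otimes n}$.

For a closed point $x$, the operator $\tau^{\deg x}$ acts on $\cR|_x$ by a scalar $\lambda(x)$. We have $\lambda(\infty)=1$. For $x\neq\infty$, the scalar lies in $(A\otimes\bF_x)^{\tau=1}=A$. By $(a)$ it generates the norm to $A$ of the ideal $\fj^a\subset A\otimes\bF_x$, which is $N_{F/K}(x)^a$. Extend $\lambda$ multiplicatively to divisors. Then $\lambda(\operatorname{div}\alpha)\in\bF^\times N_{F/K}(\alpha)^a$, so we may also assume:
\begin{enumerate}[label=$(\alph*)$,start=3]
\item \emph{For $\alpha\in F^\times$, we have $\lambda(\operatorname{div}\alpha)=N_{F/K}(\alpha)^a=\alpha^{a[F:K]}$.}
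\end{enumerate}

\subsection{The measure of a simple motive}
\begin{Proposition}\label{prop:simple}
Let $\uS$ be a simple, strictly effective, rigid analytically trivial motive. Let $\cS$ be a $\tau$-module whose generic fibre is the $\tau$-space $V$ of $\uS$. Then, for all $n\geq0$ outside a sparse set,
\[
\ord_{T=1}L(\cS\{n\},T)=\ord_{T=1}E_\infty(\uS,T).
\]
\end{Proposition}

The proof occupies this subsection. By Lemma \ref{lem:lattice}, the completed stalk of $\cS$ equals $\Lambda_x$ at almost all constant points $x$. Using $\Lambda_x$ at every constant point, including $\infty$, we obtain a $\tau$-bundle $\cV$ on $X$. The same construction applied to $\cS\{n\}$ gives $\cV\{n\}$.

The bundle $\cV$ agrees with $K\otimes_AS_{\cO_F}$ at almost all points, so almost all its Euler factors lie in $A[T]$. We can therefore choose a place $v\neq\infty$ at which all of them are integral. For $x\neq v$, the scalar $\lambda(x)$ is a unit at $v$. Splitting $n$ into classes modulo $\#\bF_v^\times$, we may assume that these scalars lie in the group $U\subset K_v^\times$ of principal units.

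Expand the Euler product as a sum over the effective divisors $D$ prime to $v$:
\[
\prod_{x\neq v}E_x(\cV,T)^{-1}=\sum_Dc(D)T^{\deg D},\qquad c(D)\in K,\quad|c(D)|_v\leq1.
\]
Here $c$ is multiplicative on divisors with disjoint supports. By \eqref{eq:euler}, the corresponding product for $\cV\{n\}$ is
\[
L_n^*(T):=\sum_Dc(D)\lambda(D)^nT^{\deg D}.
\]
It is a polynomial, by Theorem \ref{thm:trace} applied to $\cV\{n\}(-Nv)$ with $N$ large. Consider the measures
\[
\mu_d(\varphi):=\sum_{\deg D\leq d}c(D)\,\varphi(\lambda(D)),\qquad\varphi\in\mathcal{C}(U,K_v).
\]
They have norm at most $1$, and $\mu_d(x^n)$ is eventually constant in $d$ for each $n\geq0$. Polynomials are dense in $\mathcal{C}(U,K_v)$ \cite{kaplansky}. Hence the $\mu_d$ converge pointwise to a measure $\mu$, and
\begin{equation}\label{eq:moments}
\mu(x^n)=L_n^*(1)\qquad(n\geq0).
\end{equation}
To see that $\mu\neq0$, we evaluate it on characters of $p$-power order.

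\begin{Lemma}\label{lem:ray}
Let $\psi$ be a homomorphism from the group of divisors of $X$ prime to $v$ to a finite $p$-group. Suppose that $\psi(\infty)=1$ and that, for some $e$, we have $\psi(\operatorname{div}\alpha)=1$ whenever $\alpha\equiv1\pmod{v^e}$. Then $\psi=\varphi\circ\lambda$ for a locally constant map $\varphi$ on $U$.
\end{Lemma}
\begin{proof}
The inverse limit of the ray class groups of $\cO_F$ modulo the powers of $v$ is the profinite group
\[
\cG=\mathbb{A}_F^\times/F^\times H,\qquad H=F_\infty^\times\times\prod_{x\neq v,\infty}\cO_{F_x}^\times .
\]
Both $\psi$ and, by $(c)$, $\lambda$ induce continuous homomorphisms on $\cG$. The image of $\cO_{F_v}^\times$ has finite index in $\cG$, and $\lambda$ is given on it by a nonzero power. So the kernel of $\lambda$ on $\cG$ is finite.

The group $\cG$ has no element of order $p$. Indeed, let $g$ be an id\`ele with $g^p\in\alpha H$, where $\alpha\in F^\times$. Then $\alpha$ is a $p$th power in $F_v$, so $d\alpha=0$ and $\alpha=\beta^p$ with $\beta\in F^\times$. Now $(g/\beta)^p\in H$, which implies $g/\beta\in H$.

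Consequently $\psi$ is trivial on the kernel of $\lambda$. It defines a locally constant map on the closed subset $\lambda(\cG)$ of the profinite set $U$, and such a map extends to $U$.
\end{proof}

\begin{Lemma}\label{lem:nonzero}
The measure $\mu$ is not zero.
\end{Lemma}
\begin{proof}
Let $1+\sum_{i=1}^la_i\otimes\chi_i$, with $\chi_i\in J$, be given by Proposition \ref{prop:generic}. Put $P=1+\sum_i\epsilon_i\chi_i$ with indeterminates $\epsilon=(\epsilon_1,\ldots,\epsilon_l)$. For $N$ large, set
\[
\Theta(\epsilon,T):=\det\big(1-TP\tau\mid H^1(X_K,\cV(-Nv))\otimes_KK[\epsilon]\big).
\]
The polynomial $\Theta(\epsilon,1)$ is nonzero, since it does not vanish at $(a_1,\ldots,a_l)$.

For an effective divisor $D$ prime to $v$, let $P(D)\in\bF[\epsilon]$ be the product of the values of $P$ at the geometric points of $D$, with multiplicities. On the fibre at $x\neq v$, we have $(P\tau)^{\deg x}=P(x)\tau^{\deg x}$. On the fibre of $\cV(-Nv)$ at $v$, the operator $P\tau$ is zero. Applying Theorem \ref{thm:trace} at every $\epsilon\in K^l$ therefore gives
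\begin{equation}\label{eq:theta}
\sum_Dc(D)P(D)T^{\deg D}=\Theta(\epsilon,T).
\end{equation}

Choose a monomial in $\epsilon$, of degree $r$ say, that occurs in $\Theta(\epsilon,1)$. Let $\mathfrak{n}$ be the maximal ideal of $\bF[\epsilon]/(\epsilon_1,\ldots,\epsilon_l)^{r+1}$. Then $D\mapsto P(D)$ induces a homomorphism $\psi$ to the finite $p$-group $1+\mathfrak{n}$. We have $\psi(\infty)=1$ because $\chi_i\in J$.

Moreover, $P$ is a morphism from $X\setminus\{v\}$ to the commutative algebraic group $B\mapsto1+\mathfrak{n}\otimes B$. By Rosenlicht's theorem \cite[Chapter III, Theorem 1]{serre}, such a morphism admits a modulus supported at $v$. That is, for some $e$ we have $\psi(\operatorname{div}\alpha)=1$ whenever $\alpha\equiv1\pmod{v^e}$.

By Lemma \ref{lem:ray}, the coefficient of the chosen monomial in $P(D)$ equals $\varphi(\lambda(D))$ for a locally constant function $\varphi:U\to\bF$. By \eqref{eq:theta}, $\mu(\varphi)$ is the coefficient of that monomial in $\Theta(\epsilon,1)$, which is not zero.
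\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:simple}]
By \eqref{eq:moments}, Lemma \ref{lem:nonzero} and Theorem \ref{thm:moments}, we have $L_n^*(1)\neq0$ outside a sparse set. By Lemma \ref{lem:betti}, the series $L(\cS\{n\},T)/E_\infty(\uS,T)$ differs from $L_n^*(T)$ only by Euler factors at a fixed finite set of places $x\neq\infty$. Each of these factors has the form $g(\lambda(x)^nT^{\deg x})$, for a nonzero polynomial $g$ independent of $n$. The powers of $\lambda(x)$ are distinct, so $g(\lambda(x)^n)=0$ for only finitely many $n$.
\end{proof}

\subsection{Proof of Theorems A, B and C}
For $n\gg0$ the weights of $\uM(n)$ are negative, and Theorem A is \cite[Theorem B]{gazda}. For $n\ll0$ the motive $\uM(n)$ is strictly effective. The finitely many remaining integers may be put in the exceptional set. So we may assume that $\uM$ is strictly effective, make the reductions of Subsection \ref{subsec:reduction}, and consider the motives $\uM(-n)$ with $n\geq0$. By $(b)$, twisting changes neither $b$, nor $E_\infty$, nor tameness.

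Put $\cM=K\otimes_AM_{\cO_F}$. By $(a)$, the $\tau$-module of $\uM(-n)$ is $\cM\{n\}$. A Jordan--H\"older series of the generic fibre induces filtrations of $\uM$ and $\cM$, with graded pieces $\uS_i$ and $\cS_i$. These pieces are strictly effective, and the $\uS_i$ are rigid analytically trivial \cite[Proposition 3.19]{gazda}. Let $n$ lie outside the sparse sets that Proposition \ref{prop:simple} attaches to the $\cS_i$. Then
\[
\ord_{T=1}L(\uM(-n),T)=\sum_i\ord_{T=1}L(\cS_i\{n\},T)=\ord_{T=1}E_\infty(\uM^{\semi},T).
\]
This is Theorem C.

Proposition \ref{prop:criterion} gives $h(\cS_i\{n\})=b(\uS_i)$, so $h(\cM\{n\})\leq b(\uM^{\semi})$ by \eqref{eq:devissage}. Any subquotient $\uN$ of $\uM(-n)$ determines a strictly effective subquotient of $\cM\{n\}$. Hence $h(\cM\{n\})\geq b(\uN)$, again by \eqref{eq:devissage} and Proposition \ref{prop:criterion}. Note that this lower bound holds for every $n\geq0$. Applied to the $\uS_i(-n)$, it shows that $h(\cM\{n\})=0$ only if $b(\uM^{\semi})=0$.

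If $\uM$ is semisimple, then $E_\infty(\uM,T)=E_\infty(\uM^{\semi},T)$. The same holds if $\uM$ is tame at $\infty$, because the Betti realization is exact \cite[Corollary 3.20]{gazda}, as is taking invariants under a group of order prime to $p$. In both cases Proposition \ref{prop:criterion} applies to $\cM\{n\}$ itself, and gives $h(\cM\{n\})=b(\uM)$.

Theorems A and B now follow from Proposition \ref{prop:ranks}. \qed

\begin{proof}[Proof of Corollary \ref{cor:zeta}]
We use Hayes' explicit class field theory \cite[Chapter 7]{goss}. Let $F$ be the Hilbert class field of $A$, of degree $h_A=\#\Pic A$, in which $\infty$ splits completely. Let $\uR$ be the motive of a sign-normalized Drinfeld module of rank one over $F$. It has good reduction everywhere, and its Frobenius eigenvalue at a prime $\mathfrak{P}$ is $[N_{F/K}\mathfrak{P}]$. At each infinite place, the Galois group acts on its periods by a character that maps inertia onto $\bF^\times$.

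By Theorem C for $\uM=\one$, for $n$ outside a sparse set the order of $L(\uR^{\otimes n},T)$ at $T=1$ is $h_A$ if $q-1$ divides $n$, and $0$ otherwise. Let $p^e$ be the $p$-part of $h_A$. Comparing Euler factors gives
\[
L(\uR^{\otimes n},T)=\prod_{\psi:\Pic A\to\overline K^\times}\Big(\sum_{\fa\subset A}\psi(\fa)[\fa]^nT^{\deg\fa}\Big)^{p^e}.
\]
Counted with multiplicity, the right-hand side has $h_A$ factors, one of which is $\zeta_A(-n,T)$. Each factor is a polynomial, and vanishes at $T=1$ when $q-1$ divides $n$ \cite[Chapter 8]{goss}. The corollary follows.
\end{proof}

\subsection{Sharpness}
In the two examples below, $A=\bF[t]$, $F=\bF(\theta)$ and $\uR=(F[t],t-\theta)$ is the Carlitz motive. Thus $\cF_\infty=\bF(t)(\!(1/\theta)\!)$, with Frobenius $\sigma:\xi(\theta)\mapsto\xi(\theta^q)$.

\begin{Example}[Many exceptional twists]\label{ex:digits}
Let $1\leq s\leq q-3$, and let $\uM=(F[t],g\sigma)$ with
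\[
g=\theta^q+(-1)^s\theta^{q-1-s}.
\]
This motive is simple and tame at $\infty$. Its maximal model is $\bF[t,\theta]$, since all roots of $g$ have multiplicity less than $q-1$. We claim that $\Reg(\uM(-n))_{\KI}$ is not injective for any $n=q^{i_1}+\cdots+q^{i_s}$.

On $\cQ_\infty=\cF_\infty/\bF(t)[\theta]$, the motive $\uM(-n)$ gives the operator $g\prod_j(t^{q^{i_j}}-\theta^{q^{i_j}})\sigma$. For any endomorphisms $\alpha$ and $\beta$, the cokernels of $1-\alpha\beta$ and $1-\beta\alpha$ are isomorphic. So, in computing $h$, we may replace a factor $f(\theta^q)$ by $f(\theta)$; this device is used by B\"ockle in \cite{boeckle}. We are reduced to the operator $G\sigma$, where $G=g\prod_j(t^{q^{i_j}}-\theta)$.

The only exponent of $\theta$ in $G$ that is congruent to $-1$ modulo $q$ is $q-1$, and its coefficient is $1$. Hence $G\sigma$ preserves the coefficient of $\theta^{-1}$, and $h\geq1$. On the other hand, comparing degrees in $\theta$ shows that a nonzero fixed vector at $\infty$ would force $q-1$ to divide $q+n$, and hence $s+1$. So $b(\uM(-n))=0$, and the claim follows from Proposition \ref{prop:ranks}.

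For $s=1$, the motive $\uM(-1)$ has exceptional twists at all $-(q^i-1)$, and the integers $q^i-1$ have unbounded digit sums.
\end{Example}

\begin{Example}[A wild motive that is not semisimple]\label{ex:wild}
Let $\uM$ have basis $e_0,e_1,e_2$, with
\[
\tau e_0=e_0,\qquad\tau e_1=e_1+\theta e_0,\qquad\tau e_2=e_2+\theta^{q+1}e_0 .
\]
It is an extension of $\one^2$ by $\one$, hence rigid analytically trivial. A fixed vector $\sum_i\xi_ie_i$ at $\infty$ satisfies $\xi_1,\xi_2\in\bF(t)$ and
\[
\xi_0-\sigma\xi_0=\xi_1\theta+\xi_2\theta^{q+1}.
\]
If the left-hand side has positive degree in $\theta$, this degree is divisible by $q$. So $\xi_1=\xi_2=0$ and $b(\uM)=1$.

Let $n>0$ be divisible by $q-1$. Then $b(\uM(-n))=1$, whereas the quotient $\one(-n)^2$ has $b=2$. By \eqref{eq:devissage} and Propositions \ref{prop:ranks} and \ref{prop:criterion}, the module $\Extm(\one,\uM(-n))$ has positive rank. Thus $\Reg(\uM(-n))_{\KI}$ is injective for no such $n$.
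\end{Example}

\end{document}
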